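\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\Hv}{H_{\mathrm{van}}}
\newcommand{\pr}{\mathrm{pr}}

\title{Monodromy on a double cover via pairs of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Lee and Pirola: for hyperplane
sections pulled back to a double cover, the anti-invariant vanishing
cohomology is an irreducible monodromy module. The proof uses no vanishing
cycles. Its geometric input is that two distinct points impose independent
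conditions on hyperplanes. As applications, we recover their theorem on the
geometric genus of rational images, and we treat arbitrary Galois covers.
\end{abstract}

\maketitle

In \cite{LP}, Lee and Pirola study the varieties dominated by a double cover
of a very general hyperplane section. Their main result is an equivariant
form of the Lefschetz irreducibility theorem. The purpose of this note is to
prove it more simply.

\medskip

Let $X$ be a smooth projective variety of dimension $n\geq2$, let
$\pi:Y\to X$ be a connected double cover with smooth branch divisor $B$ and
involution $j$, and let $H$ be a very ample line bundle on $X$. For a divisor
$X_t\in|H|$ put $Y_t=\pi^*X_t$. If $Y_p$ is smooth, its vanishing cohomology
splits under $j$ as $\Hv^+\oplus\Hv^-$.

\begin{theorem} \emph{(=Theorem~\ref{irreducible}; cf.\ Theorem 1.6 in
\cite{LP})}
Let $\ell\subset|H|$ be a Lefschetz pencil for both $X$ and $B$, with no
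common critical value. Let $V\subset\ell$ be the complement of the critical
values, and let $p\in V$. Then $\pi_1(V,p)$ acts irreducibly on $\Hv^-$.
\end{theorem}

As in \cite{LP}, irreducible means that there is no nonzero proper stable
subspace. The statement in \cite{LP} also assumes that $\pi^*H$ is very
ample. We do not need this.

\medskip

The pencil $\{Y_t\}_{t\in\ell}$ has two kinds of singular fibers and is in
general not a Lefschetz pencil. Lee and Pirola attach a family of
anti-invariant cycles to each kind, and show that the cycles in each family
are conjugate. By deforming to a Lefschetz pencil in $|\pi^*H|$ they show
that these cycles generate $\Hv^-$. They then link the two families using the
Picard--Lefschetz formula and the classical irreducibility theorem for $Y$.

We replace all of these steps by one computation, Lemma~\ref{key}. An
endomorphism commuting with the monodromy is an invariant class on
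$Y_p\times Y_p$. If $\pi(y)\neq\pi(y')$, the divisors $Y_t$ through $y$ and
$y'$ form a linear system of codimension exactly two. This forces the class
to come from $Y\times Y$, up to multiples of the diagonal and of the graph of
$j$. Classes from $Y\times Y$ annihilate the vanishing cohomology, so the
endomorphism is a scalar on $\Hv^-$. Applying this to a projector gives the
theorem.

We quote Deligne's invariant cycle and semisimplicity theorems \cite{D}.
They hold for every smooth projective family, whether or not its monodromy
is irreducible. We also quote Zariski's theorem on fundamental groups, to
pass from $|H|$ to the pencil. The classical irreducibility theorem is not
used. For $n\geq2$ it is reproved here, as the case of the trivial group in
Theorem~\ref{galois}.

\medskip

The use of pairs of points has precedents. We borrow from Voisin \cite{V2}
the device of viewing the fibered square of a universal family, away from the
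diagonal, as a projective bundle. She applies it to Chow groups, also in the
presence of a finite group. Over finite fields, the same independence of
conditions underlies Katz's proofs of irreducibility by second moments
(\cite{K1}, and Chapter 1 in \cite{K2}), and Lemma~\ref{key} is a topological
counterpart of that computation. It also underlies Brylinski's theorem that
the Radon transform is an equivalence on perverse sheaves modulo constant
ones (\cite{Br}; see also \cite{Be}), which gives another route to statements
of this kind. Our contribution is a direct argument in ordinary cohomology.

\medskip

Section 1 contains the whole proof. In Section 2 we deduce the following
application from \cite{LP}, and we extend the irreducibility theorem to
Galois covers.

\begin{theorem} \emph{(=Theorem~\ref{application}; cf.\ Theorem 2.2 in
\cite{LP})}
Let $S\in|H|$ be very general and let $\tilde S=\pi^{-1}(S)$. Under
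Assumption~\ref{genus}, a smooth projective $(n-1)$-fold with $p_g>0$ that is
dominated by $\tilde S$ is birational to $S$ or to $\tilde S$.
\end{theorem}

All varieties are complex, and cohomology has rational coefficients.

\section{Double coverings and their monodromy}

We first determine the endomorphisms that commute with the monodromy of the
whole linear system, and then restrict to a pencil.

\subsection{Double coverings}\label{setup}
Keep the notation above and put $m=n-1$. Let $U\subset|H|$ be the open set of
those $t$ for which the divisor $Y_t$ is smooth. It is nonempty by Bertini's
theorem. Each $Y_t$ is connected, because it is ample and $n\geq2$. Fix
$p\in U$, let $i:Y_p\to Y$ be the inclusion, and set
\[
\Gamma=\pi_1(U,p),\qquad
\Hv=\ker\bigl(i_*:H^m(Y_p)\to H^{m+2}(Y)\bigr).
\]
The action of $\Gamma$ on $H^m(Y_p)$ preserves $\Hv$ and the intersection
form, and commutes with $j^*$. We write $\Hv^\pm$ for the
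$(\pm1)$-eigenspaces of $j^*$ on $\Hv$.

Here are the two theorems of Deligne. Let $\cX\to U$ be a smooth projective
morphism.
\begin{enumerate}
\item[(D1)] If $\cX$ is a dense Zariski open subset of a smooth
quasi-projective variety $\cX'$, then every $\Gamma$-invariant class in
$H^k(\cX_p)$ is the restriction of a class in $H^k(\cX')$. This is Theorem
4.1.1 in \cite{D}, applied to a smooth compactification of $\cX'$.
\item[(D2)] The $\Gamma$-module $H^k(\cX_p)$ is semisimple (Theorem 4.2.6 in
\cite{D}).
\end{enumerate}
We also use the following part of the long exact sequence of a pair.
\begin{enumerate}
\item[(E)] Let $A$ be a smooth variety and $C\subset A$ a closed algebraic
subset of pure codimension $r$. The restriction $H^k(A)\to H^k(A\setminus C)$
is bijective for $k\leq2r-2$. For $k=2r$ its kernel is spanned by the classes
of the irreducible components of $C$.
\end{enumerate}

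\subsection{Pairs of points}

\begin{lemma}\label{key}
Let $\phi$ be an endomorphism of $H^m(Y_p)$ commuting with $\Gamma$. Then
there are $\lambda,\mu\in\bQ$ such that $\phi(v)=\lambda v+\mu j^*v$ for all
$v\in\Hv$.
\end{lemma}

\begin{proof}
By Poincar\'e duality and the K\"unneth formula, $\phi$ is the action
$v\mapsto\pr_{2*}(\pr_1^*v\cup c)$ of a $\Gamma$-invariant class
$c\in H^m(Y_p)\otimes H^m(Y_p)\subset H^{2m}(Y_p\times Y_p)$. Put
\begin{align*}
W&=\{(y,y',t)\in Y\times Y\times|H| : y,y'\in Y_t\},\\
T&=\{(y,y')\in Y\times Y : \pi(y)\neq\pi(y')\},
\end{align*}
and let $W_U$ and $W_T$ be the open subsets of $W$ lying over $U$ and over
$T$. The map $W_U\to U$ is smooth and projective, with fibers
$Y_t\times Y_t$. Since $H$ separates the points of $X$, the map $q:W_T\to T$
is a projective bundle, whose fibers are linear subspaces of codimension two
in $|H|$. So $W_U$ and $W_T$ are smooth and irreducible, and they meet. By
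(D1), $c$ extends to a class $\bar c$ on the smooth variety $W_U\cup W_T$.

Let $h$ be the pullback of the hyperplane class of $|H|$. The projective
bundle formula gives
\[
\bar c|_{W_T}=q^*a_0+h\cup q^*a_1+h^2\cup q^*a_2+\cdots,
\qquad a_k\in H^{2m-2k}(T).
\]
Restrict this to the locus $t=p$, which $q$ identifies with
$T_p=T\cap(Y_p\times Y_p)$. There $h=0$, so $c|_{T_p}=a_0|_{T_p}$.

The complement of $T$ in $Y\times Y$ has codimension $m+1$. By (E), $a_0$
extends to a class $a\in H^{2m}(Y\times Y)$. The complement of $T_p$ in
$Y_p\times Y_p$ is the union of the diagonal $\Delta$ and the graph
$\Delta_j$ of $j$, both irreducible of codimension $m$. By (E) again,
\[
c=(i\times i)^*a+\lambda[\Delta]+\mu[\Delta_j]
\qquad\text{for some }\lambda,\mu\in\bQ.
\]
The first term is a sum of classes $i^*b\otimes i^*b'$ with
$b,b'\in H^*(Y)$. These annihilate every $v\in\Hv$, because
$\int_{Y_p}v\cup i^*b=\int_Yi_*v\cup b=0$. The other two terms act as
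$\lambda+\mu j^*$.
\end{proof}

\begin{corollary}\label{stable}
The only $\Gamma$-stable subspaces of $\Hv$ are $0$, $\Hv^+$, $\Hv^-$ and
$\Hv$.
\end{corollary}

\begin{proof}
Let $F\subset\Hv$ be stable. By (D2) there is a projector $\phi$ of
$H^m(Y_p)$ onto $F$ that commutes with $\Gamma$. Then
$F=\phi(\Hv^+)+\phi(\Hv^-)$, and by Lemma~\ref{key} the map $\phi$ is a
scalar on each of $\Hv^+$ and $\Hv^-$.
\end{proof}

\subsection{Lefschetz pencils}
A pencil of hyperplane sections is a Lefschetz pencil if its axis is
transverse to the variety and each singular member has exactly one singular
point, which is a node (Chapter 2 in \cite{V1}). On a curve, a node means a
point of multiplicity two. The pencils considered in \cite{LP} are the
following.

\begin{assumption}\label{pencil}
The line $\ell\subset|H|$ is a Lefschetz pencil on $X$ and restricts to a
Lefschetz pencil on $B$. Their sets of critical values $\Sigma'$ and
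$\Sigma''$ are disjoint.
\end{assumption}

Put $V=\ell\setminus(\Sigma'\cup\Sigma'')$ and take the base point $p$ in
$V$.

\begin{theorem}\label{irreducible}
Under Assumption~\ref{pencil} we have $V=\ell\cap U$, the map
$\pi_1(V,p)\to\Gamma$ is surjective, and $\pi_1(V,p)$ acts irreducibly on
$\Hv^-$.
\end{theorem}

\begin{proof}
The image of $d\pi_y$ is the tangent space of $X$ if $\pi(y)\notin B$, and
the tangent space of $B$ otherwise. So $Y_t$ is singular exactly when the
hyperplane $t$ is tangent to $X$ or to $B$. In other words,
$D=|H|\setminus U$ is the union of the dual varieties $X^\vee$ and $B^\vee$,
and $V=\ell\cap U$.

A Lefschetz pencil meets the dual variety only at points where the latter is
a smooth hypersurface, and it does so transversally (Section 2.1 in
\cite{V1}). Since $\Sigma'\cap\Sigma''=\emptyset$, the same is true of $\ell$
and $D$. Zariski's theorem (Theorem 3.22 in \cite{V1}) says that
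$\pi_1(\ell\setminus D)\to\pi_1(\bP^N\setminus D)$ is surjective whenever a
line $\ell$ meets a hypersurface $D\subset\bP^N$ transversally and only at
smooth points. Components of $D$ of higher codimension miss $\ell$ and affect
neither group. Hence $\pi_1(V,p)\to\Gamma$ is surjective, and
Corollary~\ref{stable} gives the irreducibility.
\end{proof}

The next statement is Corollary 1.7 in \cite{LP}, and it follows in the same
way as there.

\begin{corollary}
If $B$ is ample, then $H^m(Y_p)^-=\Hv^-$. In particular $H^m(Y_p)^-$ is
irreducible.
\end{corollary}

\begin{proof}
The ramification divisor $R$ is ample and is fixed pointwise by $j$. By the
Lefschetz hyperplane theorem $H^m(Y)$ injects into $H^m(R)$, so $H^m(Y)^-=0$.
By duality $H^{m+2}(Y)^-=0$, so $i_*$ vanishes on $H^m(Y_p)^-$.
\end{proof}

\section{Applications}

\subsection{Rational images of positive geometric genus}
Write $\pi_*\cO_Y=\cO_X\oplus M^{-1}$, so that $M^{\otimes2}=\cO_X(B)$. Let
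$p\in|H|$ be very general, and put $S=X_p$ and $\tilde S=Y_p$.

\begin{assumption}\label{genus}
We suppose that
\begin{enumerate}
\item $h^0(\Omega_X^{n-1})=0$;
\item $B$ is ample;
\item each of $|K_S|$ and $|K_S(M)|$ maps $S$ birationally onto its image.
\end{enumerate}
\end{assumption}

The Gysin map sends $H^{m,0}(\tilde S)$ into
$H^1(K_Y)=H^1(K_X)\oplus H^1(K_X\otimes M)$. The first summand vanishes by
(1), and the second by (2) and Kodaira vanishing. Hence
$H^{m,0}(\tilde S)=\Hv^{m,0}$, and
\begin{equation}\label{forms}
(\Hv^+)^{m,0}=H^0(K_S),\qquad(\Hv^-)^{m,0}=H^0(K_S(M)).
\end{equation}
By (3), both spaces have dimension at least $2$. So $\dim\Hv^\pm\geq4$.

We pass from monodromy to Hodge structures by a variant of the usual
Noether--Lefschetz argument. This is the only place where we use the
Picard--Lefschetz formula.

\begin{lemma}\label{hodge}
Under Assumption~\ref{genus}, every nonzero rational Hodge substructure of
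$\Hv$ contains $\Hv^+$ or $\Hv^-$.
\end{lemma}

\begin{proof}
Since $p$ is very general, a Hodge class in $\operatorname{End}(\Hv)$ remains
a Hodge class under every parallel transport. Indeed, the points where this
fails lie in countably many proper subvarieties \cite{CDK}. As $\Hv$ is
polarizable, each Hodge substructure is the image of a Hodge projector.
Therefore $\Gamma$ permutes the Hodge substructures. If $F$ is a simple one
and $\gamma\in\Gamma$ fixes a nonzero vector of $F$, then
$F\cap\gamma F\neq0$, and so $\gamma F=F$. Thus, for simple $F$,
\begin{equation}\label{rank}
\dim F>\dim(\gamma-1)F\quad\Longrightarrow\quad\gamma F=F.
\end{equation}

By biduality, the duals of $X$ and of the components of $B$ are distinct
irreducible varieties. So a general pencil through $p$ satisfies
Assumption~\ref{pencil}. By Theorem~\ref{irreducible}, $\Gamma$ is generated
by loops $\gamma$, each going around one point of $\Sigma'\cup\Sigma''$. Over
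a point of $\Sigma'$, the fiber $Y_t$ has two nodes exchanged by $j$. Over a
point of $\Sigma''$ it has one node. In both cases the Picard--Lefschetz
formula (Chapter 3 in \cite{V1}) puts the image of $\gamma-1$ in the span of
$\alpha$ and $j^*\alpha$, for a vanishing cycle $\alpha$. So $\gamma-1$ has
rank at most $1$ on each of $\Hv^\pm$, and at most $2$ on $\Hv$.

By \eqref{forms}, $\Hv^\pm$ has a simple summand $F$ with $F^{m,0}\neq0$, and
hence with $\dim F\geq2$. It is $\Gamma$-stable by \eqref{rank}, so it equals
$\Hv^\pm$ by Corollary~\ref{stable}. Thus $\Hv^+$ and $\Hv^-$ are simple. Any
simple substructure of $\Hv$ is then isomorphic to one of them, and so has
dimension at least $4$. It is $\Gamma$-stable by \eqref{rank}, so it equals
$\Hv^+$ or $\Hv^-$ by Corollary~\ref{stable}.
\end{proof}

\begin{theorem}\label{application}
Under Assumption~\ref{genus}, suppose that $f:\tilde S\dashrightarrow Z$ is
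dominant, with $Z$ smooth and projective of dimension $n-1$ and $p_g(Z)>0$.
Then $Z$ is birational to $S$ or to $\tilde S$.
\end{theorem}

\begin{proof}
Resolving the indeterminacy of $f$ gives a morphism of Hodge structures
$f^*:H^m(Z)\to H^m(\tilde S)$. The substructure $f^*H^m(Z)\cap\Hv$ has
$(m,0)$-part $f^*H^0(K_Z)\neq0$. By Lemma~\ref{hodge} and \eqref{forms},
$f^*H^0(K_Z)$ contains $H^0(K_S)$ or $H^0(K_S(M))$. Ratios of elements of
$f^*H^0(K_Z)$ lie in $f^*\bC(Z)$. By (3), the ratios of elements of either of
those two spaces generate $\bC(S)$. So
$\bC(S)\subset f^*\bC(Z)\subset\bC(\tilde S)$, and the whole extension has
degree two.
\end{proof}

\begin{remark}
For $X=\bP^3$, $B$ a very general quadric and $\deg S\geq7$, Theorem 2.7 in
\cite{LP} goes on to treat the targets with $p_g=0$ by a count of moduli.
That step is independent of the proof of irreducibility, and we do not
revisit it.
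\end{remark}

\subsection{Galois coverings}
Let a finite group $G$ act on a smooth connected projective variety $Y$ of
dimension $n\geq2$. Let $\pi:Y\to X=Y/G$ be the quotient, which may be
singular, and let $H$ be very ample on $X$. Define $U$, $\Gamma$ and $\Hv$ as
in \S\ref{setup}. Since $G$ and $\Gamma$ commute,
\[
\Hv\otimes\bC=\bigoplus_\rho\rho\otimes E_\rho,
\]
where $\rho$ runs over the irreducible complex representations of $G$ and
each $E_\rho$ is a $\Gamma$-module.

\begin{theorem}\label{galois}
The nonzero $\Gamma$-modules $E_\rho$ are irreducible and pairwise
non-isomorphic.
\end{theorem}

\begin{proof}
The proof of Lemma~\ref{key} does not use the smoothness of $X$. It applies
with $\Delta$ and $\Delta_j$ replaced by the graphs of the elements of $G$.
By (D2), every $\Gamma$-endomorphism of $\Hv$ extends to $H^m(Y_p)$, and so
is induced by an element of $\bQ[G]$. Extending scalars, every
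$\Gamma$-endomorphism of $\Hv\otimes\bC$ is induced by $\bC[G]$. It therefore
has the form $\bigoplus_\rho A_\rho\otimes\mathrm{id}$.

Let $u:E_\rho\to E_\sigma$ be $\Gamma$-linear, and apply this to $w\otimes u$
for a nonzero linear map $w:\rho\to\sigma$. We find that $u=0$ if
$\rho\neq\sigma$, and that $u$ is a scalar if $\rho=\sigma$. Since the
$E_\rho$ are semisimple by (D2), the theorem follows.
\end{proof}

\end{document}
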